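\documentclass[aps,prl,preprint,showpacs]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sg}{\widehat{\sigma}}
\newcommand{\bsg}{\widehat{\bm\sigma}}
\begin{document}
\title{Shear noise and failure of the fluctuation-dissipation relation in granular fluids of finite density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitude of the noise driving the transverse velocity field of a freely cooling granular fluid is derived at the Enskog level, with no Sonine or single-mode closure. The random stress contains a white component that is absent in the dilute limit. This component is proved to be strictly weaker than the fluctuation-dissipation relation requires, for spheres with any coefficient of restitution $0<\alpha<1$ and for disks with $3/4\le\alpha<1$. It follows that, for each such $\alpha$ for which a hydrodynamic description exists, the total amplitude can equal the shear viscosity at no more than two densities. An approximate evaluation predicts that the excess of noise known for dilute gases becomes a deficit at moderate density.
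\end{abstract}

\pacs{45.70.-n, 51.10.+y, 05.20.Dd, 05.40.-a}

\maketitle

Between the dynamics of the particles of a fluid and the deterministic equations of hydrodynamics lies a mesoscopic description, in which the hydrodynamic fields are driven by random fluxes. For a fluid at equilibrium, Landau and Lifshitz \cite{LL} showed that these fluxes require no new parameters. In particular, the coefficient $\overline\eta$ that fixes the strength of the random shear stress equals the shear viscosity $\eta$. This fluctuation-dissipation (F-D) relation holds for dilute gases and dense liquids alike.

A granular fluid has no equilibrium state, and its reference state is the homogeneous cooling state (HCS). Early theories of fluctuations in the HCS took the F-D relation for granted \cite{vNEBO}. Brey, Garc\'{\i}a de Soria, and Maynar \cite{BGM08} tested it by molecular dynamics in a dilute gas of disks, and found $\overline\eta$ to exceed $\eta$ by more than $20\%$ for a coefficient of restitution $\alpha=0.8$. They later explained the effect by means of a Boltzmann-Langevin equation, which leads to a colored random stress \cite{BMG09}, and extended the theory to all the hydrodynamic fields \cite{BMG11}. That theory is the basis of recent applications \cite{JRK}. It is restricted to vanishing density, and its comparison of $\overline\eta$ with $\eta$ relies on approximations for both the velocity distribution and the relaxation of the stress. The F-D relation has remained in use at finite density, where a large part of the momentum is transferred at contact.

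Here the problem is treated at finite density. The physical input is molecular chaos, i.e., the Enskog level of description. Three results are obtained. The first is a closure-free expression for $\overline\eta$, Eq.~(\ref{etabar}). The second is the inequality (\ref{main}), which shows that the noise generated at contact is weaker than the corresponding part of the viscosity. The third follows by combining them: at given $\alpha$, the F-D relation fails at all densities, with at most two exceptions. The first and third results presuppose the separation of time scales needed to define $\eta$ and $\overline\eta$, which is stated below. The second does not.

Consider $N$ smooth inelastic disks ($d=2$) or spheres ($d=3$) of mass $m$ and diameter $\sigma$, at number density $n$ and volume fraction $\phi$. Let $Y$ be the pair correlation at contact. Velocities ${\bm c}$ are measured in units of $v_H=[2T_H(t)/m]^{1/2}$, with $T_H$ the temperature of the HCS. Lengths are measured in units of $\ell=(nY\sigma^{d-1})^{-1}$, and time by $ds=v_Hdt/\ell$. Define
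\begin{equation}
\mu=\frac{1+\alpha}{2},\qquad \epsilon=1-\alpha^2,\qquad a=\frac{\sigma}{\ell},\qquad
b=\frac{\Omega_d\,a}{d(d+2)}=\frac{2^d\phi Y}{d+2},
\end{equation}
where $\Omega_d$ is the total solid angle. The parameter $b$ increases with the density and will be used to label it. In a collision, $\bsg$ is the unit vector from particle 1 to particle 2, ${\bm g}={\bm c}_1-{\bm c}_2$, $g_n={\bm g}\cdot\bsg>0$, and ${\bm c}'_{1,2}={\bm c}_{1,2}\mp\mu g_n\bsg$. For any function $\psi({\bm c})$, let $\Delta_i\psi=\psi({\bm c}_i')-\psi({\bm c}_i)$ and $\Delta=\Delta_1+\Delta_2$. With $\chi(c)$ the scaled velocity distribution of the HCS, collision integrals are written as
\begin{equation}
\{F\}=\int d{\bm c}_1d{\bm c}_2d\bsg\,\Theta(g_n)g_n\,\chi(c_1)\chi(c_2)F,\qquad
(F,G)=\tfrac12\{FG^*\}.
\end{equation}
Then $\nu=\{1\}$ is the collision frequency, and $\E F=\{F\}/\nu$ is the average per collision. The distribution $\chi$ has unit mass and second moment $d/2$, and it obeys
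\begin{equation}
\label{hcs}
\zeta\int d{\bm c}\,\chi\,{\bm c}\cdot\nabla\psi+\{\Delta\psi\}=0 ,
\end{equation}
where $\zeta$ is the cooling rate. In these units $\chi$, $\nu$, and $\zeta$ do not depend on the density. In what follows, $\chi$ is any isotropic, smooth, rapidly decreasing, positive solution with $|\ln\chi|$ polynomially bounded. Existence and tail bounds are discussed in Ref.~\cite{MM06}. Uniqueness will not be needed.

Take the wavevector along the $x$ axis and, for $\psi$ odd in $c_y$, define $A[\psi]=N^{-1/2}\sum_je^{-ikx_j}\psi({\bm c}_j)$. The transverse velocity field is $A[c_y]$. A collision with contact point at $x_c$ changes $A[\psi]$ by $N^{-1/2}e^{-ikx_c}D_k\psi$, where
\begin{equation}
D_k\psi=e^{ika\sg_x/2}\Delta_1\psi+e^{-ika\sg_x/2}\Delta_2\psi .
\end{equation}
Molecular chaos is used in the form familiar from the theory of the fluctuating Boltzmann equation \cite{KS}: given the one-particle distribution, collisions are independent Poisson events, here with the Enskog rates. Linearizing their mean effect around the HCS gives the drift. The noise covariance is the total collision rate, $N\nu/2$, times the mean product of the jumps. Thus, to leading order in $N^{-1}$,
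\begin{equation}
\label{lang}
\partial_sA[\psi]=A[L_k\psi]+\xi_s[\psi],\qquad
\langle\xi_s[\psi]\,\xi_{s'}[\psi']^*\rangle=\delta(s-s')\,(D_k\psi,D_k\psi'),
\end{equation}
\begin{equation}
\label{Lk}
L_k\psi({\bm c}_1)=\Big(\frac{\zeta}{2}\,{\bm c}_1\cdot\nabla-ikc_{1x}\Big)\psi
+\int d{\bm c}_2d\bsg\,\Theta(g_n)g_n\chi(c_2)\big(\Delta_1\psi+e^{-ika\sg_x}\Delta_2\psi\big).
\end{equation}
Fluctuations of $Y$ follow those of the density, and by symmetry they do not couple to functions odd in $c_y$. For $a=0$, Eq.~(\ref{lang}) is the Boltzmann-Langevin equation of Ref.~\cite{BMG09}.

Momentum conservation gives $L_0c_y=(\zeta/2)c_y$. The associated left eigenvector is the functional $\Pi(\psi)=\int d{\bm c}\,\chi\,\partial\psi/\partial c_y$, as is seen by applying Eq.~(\ref{hcs}) to $\partial\psi/\partial c_y$. The existence of a hydrodynamic description will be understood as the following condition.

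(H) \emph{For small $k$, the shear eigenvalue $\lambda(k)=\zeta/2-\eta k^2+\cdots$ of $L_k$ is simple and isolated, and the remainder of $e^{sL_k}$ decays as $e^{-\gamma s}$ with $\gamma>\zeta/2$. This decomposition is regular in $k$, in a norm for which the collision integrals are continuous.}

The gap required at $k=0$ is a property of the Boltzmann operator alone. It has been proved for nearly elastic spheres \cite{MM09}, and the dilute theory needs it as well. By reflection symmetry, $\lambda$ is real and even in $k$. With $S(k,s)=\langle|A[c_y]|^2\rangle$, the noise amplitude is defined by
\begin{equation}
\label{def}
\overline\eta=\lim_{k\to0}\,\lim_{s\to\infty}k^{-2}\,[\partial_s-2\lambda(k)]\,S(k,s).
\end{equation}
For a stable mode, the inner limit is $-2\lambda S/k^2$ with $S$ the stationary variance. This is the quantity measured in Ref.~\cite{BGM08} and extrapolated there to infinite size. Within the linear theory, Eq.~(\ref{def}) also applies to unstable modes, so it gives a meaning to that extrapolation. The F-D relation is the statement $\overline\eta=\eta$.

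The viscosity is computed first. Expand $L_k=L_0-ikL_1-k^2L_2/2+\cdots$, so that
\begin{equation}
L_1\psi=c_{1x}\psi+a\!\int\! d{\bm c}_2d\bsg\,\Theta(g_n)g_n\chi(c_2)\sg_x\Delta_2\psi,\qquad
L_2\psi=a^2\!\int\! d{\bm c}_2d\bsg\,\Theta(g_n)g_n\chi(c_2)\sg_x^2\Delta_2\psi .
\end{equation}
Now $\Delta_2c_y=\mu g_n\sg_y$ and $\int d\bsg\,\Theta(g_n)g_n^2\sg_x\sg_y=\Omega_dg_xg_y/[d(d+2)]$. Hence, for every isotropic $\chi$,
\begin{equation}
\label{flux}
L_1c_y=\beta p,\qquad p\equiv c_xc_y,\qquad \beta\equiv1+\mu b .
\end{equation}
Since $\Pi(p)=0$, condition (H) ensures the existence of the density-independent functions
\begin{equation}
\label{upm}
u_\pm=\int_0^\infty ds\,e^{\mp\zeta s/2}e^{sL_0}p,\qquad L_0u_\pm=\pm\frac{\zeta}{2}u_\pm-p .
\end{equation}
To first order, the shear eigenfunction is $c_y-ik\beta u_+$. Applying $\Pi$ to the eigenvalue equation at second order gives
\begin{equation}
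\label{eta}
\eta=\eta_c+\beta\,\Pi(L_1u_+),\qquad
\eta_c=\tfrac12\Pi(L_2c_y)=\frac{a^2\mu\nu}{d(d+2)} .
\end{equation}
This is the known Enskog viscosity \cite{GD99}, and $\eta_c$ is its instantaneous, or contact, part.

Turn now to the noise. By Eq.~(\ref{lang}), $S$ is the sum of $\int_0^sdt\,\|D_ke^{tL_k}c_y\|^2$, with $\|F\|^2=(F,F)$, and a term due to the initial condition. The latter is a multiple of $e^{2\lambda s}$ plus terms that decay because $\gamma>\lambda$, so it drops out of Eq.~(\ref{def}). To first order in $k$,
\begin{equation}
e^{tL_k}c_y=e^{\lambda t}(c_y-ik\beta u_+)+ik\beta e^{tL_0}u_+,\qquad
D_kc_y=-ikaM,\qquad M\equiv\mu g_n\sg_x\sg_y .
\end{equation}
Therefore $D_ke^{tL_k}c_y=-ik(e^{\lambda t}X_+-Z_t)$ to leading order, with $X_\pm=aM+\beta\Delta u_\pm$ and $Z_t=\beta\Delta e^{tL_0}u_+$. Equation~(\ref{def}) becomes
\begin{equation}
\label{inter}
\overline\eta=\|X_+\|^2+2\zeta\int_0^\infty dt\,e^{\zeta t/2}(X_+,Z_t)-\zeta\int_0^\infty dt\,\|Z_t\|^2 .
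\end{equation}
The resolvent identity gives $\zeta\int_0^\infty dt\,e^{\zeta t/2}Z_t=X_--X_+$. The last integral in Eq.~(\ref{inter}) equals $\beta^2C(u_+,u_+)$, where
\begin{equation}
C(\psi,\psi')=\int_0^\infty dt\,(\Delta e^{tL_0}\psi,\Delta e^{tL_0}\psi')
\end{equation}
is the stationary covariance of the fast variables at $k=0$. It satisfies $(\Delta\psi,\Delta\psi')=-C(L_0\psi,\psi')-C(\psi,L_0\psi')$. Together with Eq.~(\ref{upm}), this implies
\[
2(\Delta u_+,\Delta u_-)-\|\Delta u_+\|^2-\zeta C(u_+,u_+)=2C(p,u_-).
\]
Substitution in Eq.~(\ref{inter}) yields the first result,
\begin{equation}
\label{etabar}
\overline\eta=R\,\eta_c+2a\beta\,(M,\Delta u_-)+2\beta^2C(p,u_-),
\qquad R\equiv\frac{a^2\|M\|^2}{\eta_c}=\frac{\mu}{2}\,\E g_n^2 .
\end{equation}
The first term is the strength of the white noise $\xi_s[c_y]$, produced by the transfer of momentum across a diameter. It is the inelastic counterpart of the singular part of the stress autocorrelation of hard spheres \cite{Du02}. The second term is the correlation between that transfer and the kinetic stress created in the same collision. Only the third survives at $b=0$, where it is the colored noise of Ref.~\cite{BMG09}.

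The elastic limit provides a check. For $\alpha=1$, $\chi$ is Maxwellian, $R=1$, $u_\pm=u$, and $C(p,u)=\int d{\bm c}\,\chi pu$. The map $({\bm c}_1,{\bm c}_2,\bsg)\to({\bm c}_1',{\bm c}_2',-\bsg)$ then preserves $\E$ and $M$ and reverses the sign of $\Delta u$, so $(M,\Delta u)=0$. The same map gives $\{c_{1y}\sg_x\Delta_2u\}=\{(M-2c_{1y}\sg_x)u({\bm c}_2)\}=(b/a)C(p,u)$, whence $\Pi(L_1u)=2\beta C(p,u)$. Thus $\overline\eta=\eta$ at all densities, as it must be.

For $\alpha<1$, neither $\chi$ nor $u_\pm$ is known. The dependence on the density is nevertheless explicit. By Eqs.~(\ref{eta}) and (\ref{etabar}),
\begin{equation}
\label{poly}
\overline\eta-\eta=(R-1)\,\frac{d(d+2)\mu\nu}{\Omega_d^2}\,b^2+(1+\mu b)(B_0+B_1b),
\end{equation}
where $B_0$ and $B_1$ do not depend on $b$. The right hand side is a polynomial of degree at most two. At the formal value $b=-1/\mu$ the unknown coefficients drop out, so the polynomial cannot vanish identically unless $R=1$. It will now be proved that
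\begin{equation}
\label{main}
R<1\qquad\text{for } d=3,\ 0<\alpha<1,\quad\text{and for } d=2,\ 3/4\le\alpha<1 .
\end{equation}
Consequently, \emph{for each of these values of $\alpha$ for which} (H) \emph{holds, the equality $\overline\eta=\eta$ is satisfied at no more than two densities.} In particular, it fails at all sufficiently small positive densities.

The proof of Eq.~(\ref{main}) uses only Eq.~(\ref{hcs}). It starts from the entropy balance, a tool that has also been used to prove Haff's law \cite{AL}. The choices $\psi=c^2$ and $\psi=\ln\chi$ give $d\zeta=\epsilon\{g_n^2\}/2$ and $d\zeta=\{\Delta\ln\chi\}$, respectively. Hence
\begin{equation}
\label{ent}
2(1-\alpha)R=\frac{d\,\zeta}{\nu}=\E\ln\frac{\chi(c_1')\chi(c_2')}{\chi(c_1)\chi(c_2)} .
\end{equation}
Let $f(g)=\int d{\bm G}\,\chi({\bm G}+{\bm g}/2)\chi({\bm G}-{\bm g}/2)$ be the distribution of relative velocities. A collision leaves the center of mass velocity ${\bm G}$ unchanged. It multiplies $g=|{\bm g}|$ by $r=(1-\epsilon x)^{1/2}$, where $x=g_n^2/g^2$. By Jensen's inequality for the average over ${\bm G}$, the right hand side of Eq.~(\ref{ent}) is at most $\E\ln[f(rg)/f(g)]$.

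Under $\E$, the variables $g$ and $x$ are independent, and $g$ has density $\rho(g)\propto g^df(g)$. For $d=3$, $x$ is uniform on $[0,1]$, while for $d=2$ it is $(1-x)^{1/2}$ that is uniform. In terms of the dilated density $\rho_r(g)=r\rho(rg)$, it is $f(rg)/f(g)=r^{-d-1}\rho_r(g)/\rho(g)$. Therefore
\begin{equation}
\label{basic}
2(1-\alpha)R\le-(d+1)\,\E\ln r-\E K(r),\qquad K(r)=\int_0^\infty dg\,\rho\ln\frac{\rho}{\rho_r}\ge0 .
\end{equation}
Dropping $K$ is not enough to obtain $R<1$. It does give an upper bound on $R$, which limits the width of $\rho$. A narrow $\rho$ differs appreciably from its dilations, and this supplies the missing lower bound on $K$.

To measure the width, put $q=\E\sqrt g$ and $\tau=\mathrm{Var}(\sqrt g)/q^2>0$. Since $\E g/\E g^{-1}=\int d{\bm g}\,fg^2=d$ and $\E x=2/(d+1)$,
\begin{equation}
\label{z}
z\equiv\frac{\E g^2\;\E g^{-1}}{\E g}=\frac{2(d+1)R}{d(1+\alpha)} .
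\end{equation}
Let $\tilde g$ be an independent copy of $g$, and $y=(\sqrt g-\sqrt{\tilde g})^2/\sqrt{g\tilde g}$. Then
\[
(z-1)\,\E g=\tfrac12\,\E\,\frac{(g+\tilde g)(g-\tilde g)^2}{g\tilde g}
=\tfrac12\,\E\big[\sqrt{g\tilde g}\;y(y+2)(y+4)\big].
\]
With the normalized weight $\sqrt{g\tilde g}/q^2$, the mean of $y$ is $2\tau$. The cubic is convex for $y\ge0$, and $\E g=q^2(1+\tau)$. Jensen's inequality then gives
\begin{equation}
\label{width}
z-1\ge4\tau(2+\tau)\ge8\tau .
\end{equation}

The bound on $K$ follows a standard route in information theory \cite{NS}. Let $\rho^{(\theta)}=(1-\theta)\rho+\theta\rho_r$. The means of $\sqrt g$ under $\rho_r$ and $\rho$ differ by $h=q(r^{-1/2}-1)$. Its variance under $\rho^{(\theta)}$ is $V_\theta=\tau q^2(1-\theta+\theta/r)+\theta(1-\theta)h^2$. Taylor's formula, the Cauchy-Schwarz inequality, and Jensen's inequality with weight $2\theta$ give, in turn,
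\begin{equation}
K=\int_0^1d\theta\,\theta\int dg\,\frac{(\rho-\rho_r)^2}{\rho^{(\theta)}}
\ge\int_0^1d\theta\,\frac{\theta h^2}{V_\theta}
\ge\frac{h^2}{4\int_0^1d\theta\,\theta V_\theta}
=\frac{3w}{\tau(2r+4)+w},
\end{equation}
where $w=(1-\sqrt r)^2$. By Eq.~(\ref{width}), $\tau$ may be replaced here by $1/\kappa$ for any $0<\kappa\le8/(z-1)$. Use of the tangent bound $3/D\ge1/2+(6-D)/12$, with $D=2r+4+\kappa w$, leads to
\begin{equation}
\label{Klin}
K\ge\frac{\kappa w}{2}+\frac{\kappa}{12}(1-t)^3\big[2(1+t)-\kappa(1-t)\big].
\end{equation}
Here $t=\sqrt r$ ranges over $[v,1]$, with $v=\sqrt\alpha$.

Consider first spheres. The variable $t$ has density $4t^3/\epsilon$, so that
\begin{equation}
\label{mom3}
-\E\ln r=\frac12+\frac{\alpha^2\ln\alpha}{\epsilon},\qquad
\E w=\frac{(1-v)^2(1+3v+6v^2+10v^3)}{15(1+v)(1+v^2)} .
\end{equation}
The classical bound on the logarithmic mean \cite{Ca72}, $-\ln\alpha\ge3\epsilon/(1+4\alpha+\alpha^2)$, turns Eq.~(\ref{basic}) into
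\begin{equation}
\label{R3}
R\le\frac{1+5\alpha}{1+4\alpha+\alpha^2}-\frac{\E K}{2(1-\alpha)} .
\end{equation}
Dropping $K$ and using Eq.~(\ref{z}) gives $z\le(3+2\alpha)/(1+2\alpha)$, because
\begin{multline*}
3(1+\alpha)(1+4\alpha+\alpha^2)(3+2\alpha)-8(1+5\alpha)(1+2\alpha)\\
=(1-4\alpha)^2(1+2\alpha)+\alpha(1-5\alpha+7\alpha^2)+6\alpha^4>0 .
\end{multline*}
The choice $\kappa=4+8\alpha$ is thus allowed. For $\alpha\ge1/4$, the square bracket in Eq.~(\ref{Klin}) is at least its value at $t=v$, which is $2(2v-1)(2v^2-v+1)\ge0$. For $\alpha\le1/4$, it is $\kappa\le6$ and the bracket is at least $4(2t-1)$. The last term of Eq.~(\ref{Klin}) then has a nonnegative average, since $\int_v^1dt\,4t^3(1-t)^3(2t-1)=v^4(1-v)^4$. In both cases $\E K\ge2(1+2\alpha)\E w$. By Eqs.~(\ref{mom3}) and (\ref{R3}), $R<1$ follows if
\[
P(v)\equiv(1+2v^2)(1+4v^2+v^4)(1+3v+6v^2+10v^3)-15v^2(1+v)^3(1+v^2)
\]
is positive. That is the case, as shown by the identity
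\begin{multline*}
64P(v)=9(1+4v)+(1-2v)^2\big(55+376v+1092v^2+1776v^3\\
+1776v^4+1728v^5+512v^6+320v^7\big).
\end{multline*}
This proves Eq.~(\ref{main}) for $d=3$.

For disks, $-\E\ln r=1-\alpha\epsilon^{-1/2}\arccos\alpha$. The Cusa-Huygens inequality $\vartheta/\sin\vartheta\ge3/(2+\cos\vartheta)$ turns Eq.~(\ref{basic}) into $R\le R_0-\E K/[2(1-\alpha)]$, with $R_0=3/(2+\alpha)$. Suppose that $R\ge1$ for some $\alpha\ge3/4$. Then $z=3R/(1+\alpha)\ge3/2$, and $\kappa=8/(z-1)\le16$. The bracket in Eq.~(\ref{Klin}) is positive because $t\ge v>7/9$, so $\E K\ge4\E w/(z-1)$. It follows that
\begin{equation}
\label{R2}
\frac{2\,\E w}{1-\alpha}\le(R_0-R)\Big(\frac{3R}{1+\alpha}-1\Big)\le\frac{(1-\alpha)(2-\alpha)}{(1+\alpha)(2+\alpha)} .
\end{equation}
The last step holds because the parabola in $R$ has its maximum at $R_0/2+(1+\alpha)/6<1$. On the other hand, the binomial series gives $1-\sqrt r\ge(\epsilon x/4)(1+3\epsilon x/8)$. With $\E x^2=8/15$ and $\E x^3=16/35$, this yields $\E w\ge(\epsilon^2/30)(1+9\epsilon/14)$. Equation~(\ref{R2}) then requires
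\[
(1+\alpha)^3(2+\alpha)(1+9\epsilon/14)\le15(2-\alpha).
\]
At $\alpha=3/4$, the left side exceeds $18.88$ and the right side is $18.75$. The left side increases with $\alpha$, its logarithmic derivative being larger than $3/2-9/7$, while the right side decreases. This contradiction completes the proof of Eq.~(\ref{main}).

No closure has been used up to this point. To estimate the size of the effect, $\chi$ is now approximated by a Maxwellian, and $L_0p$ by $-(\nu_\eta-\zeta)p$. In this approximation \cite{BDKS,GD99}, $\nu_\eta=(1+\alpha)(2d+3-3\alpha)\nu_0/(4d)$ and $\zeta=(d+2)\epsilon\nu_0/(4d)$, with $\nu_0=4\nu/(d+2)$ and $\nu=\Omega_d/\sqrt{2\pi}$. Then $u_+=p/(\nu_\eta-\zeta/2)$, $u_-=p/(\nu_\eta-3\zeta/2)$, and $C(p,p)=\|\Delta p\|^2/[2(\nu_\eta-\zeta)]$. With $\Delta p=2\mu^2g_n^2\sg_x\sg_y-\mu g_n(\sg_xg_y+\sg_yg_x)$, the remaining integrals are Gaussian:
\[
\Pi(L_1p)=\frac{1+\mu(3\mu-2)b}{2},\quad
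a(M,\Delta p)=-\frac32\mu^2(1-\mu)b,\quad
\|\Delta p\|^2=\frac{\nu_0\mu^2}{2d}\big[d+2(1-\alpha)^2\big].
\]
In terms of the dilute elastic viscosity $\eta_0=1/(2\nu_0)$, Eqs.~(\ref{eta}) and (\ref{etabar}) become
\begin{align}
\label{s1}
\frac{\eta}{\eta_0}&\simeq\frac{4d\,\beta\,[1+\mu(3\mu-2)b]}{\mu\,[3d+4+(d-4)\alpha]}+\frac{4d}{\pi}\mu b^2,\\
\label{s2}
\frac{\overline\eta}{\eta_0}&\simeq\frac{8\beta^2[d+2(1-\alpha)^2]}{(1+3\alpha)[d+1+(d-1)\alpha]}
-\frac{6\epsilon\beta b}{1+3\alpha}+\frac{4d}{\pi}\mu^2b^2 .
\end{align}
For the contact value, the usual expressions are $Y=(1-7\phi/16)/(1-\phi)^2$ for disks and $Y=(1-\phi/2)/(1-\phi)^3$ for spheres \cite{Y}. Division by $Y$ converts Eqs.~(\ref{s1}) and (\ref{s2}) to the units of Ref.~\cite{BGM08}. For disks with $\alpha=0.8$ and $n\sigma^2=0.01$ they give $1.058$ and $1.286$, while the values reported there are $1.059\pm0.004$ and $1.29\pm0.02$. This tests essentially the dilute limit, where agreement with simulations was already found in Ref.~\cite{BMG09}. The new prediction is the dependence on density. For $\alpha=0.8$,
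\begin{equation}
\frac{\overline\eta-\eta}{\eta_0}\simeq
\begin{cases}
0.230+0.064\,b-0.358\,b^2, & d=2,\\
0.201+0.022\,b-0.487\,b^2, & d=3.
\end{cases}
\end{equation}
The difference changes sign at $\phi\approx0.40$ for disks and at $\phi\approx0.22$ for spheres. A simulation performed near those densities would appear to confirm the F-D relation.

Two conclusions can be drawn. First, within Enskog theory the failure of the F-D relation is not an artifact of any closure, and it is not confined to dilute gases. It follows from the entropy balance of the HCS and from the proportionality (\ref{flux}) between the kinetic and collisional stresses. The range of $\alpha$ covered includes all the values simulated in Ref.~\cite{BGM08}. Second, inelasticity does not always enhance the noise relative to the viscosity, since at contact it reduces it by the factor $R$. This factor can be measured directly, as $R=(1+\alpha)m\langle v_n^2\rangle/(8T_H)$, where $\langle v_n^2\rangle$ is the mean square normal relative velocity per collision.

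Some questions remain open. The proof does not locate the exceptional densities, nor does it exclude $b=0$ from them. The change of sign rests on the approximation in Eqs.~(\ref{s1}) and (\ref{s2}). Disks with $\alpha<3/4$ are not covered, and condition (H) has been assumed. Finally, velocity correlations between colliding particles lie outside the Enskog description and are expected to matter at high density and strong inelasticity.

\end{document}
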